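# A short proof that every contact 3-manifold has a positive flow-spine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Ishikawa, Koda and Naoe proved that every contact structure on a closed, connected, oriented 3-manifold is supported by a positive flow-spine. We give a short proof. We show by an elementary argument that every flow that is positively transverse to the pages of an open book, and positively tangent to its binding, is carried by a positive flow-spine. The theorem then follows at once from the existence of a supporting open book.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented smooth 3-manifold, and contact structures are positive and cooriented. A flow-spine *supports* a contact structure $\xi$ if it carries the Reeb flow of some contact form for $\xi$. It is *positive* if it has a vertex and all its vertices are of $\ell$-type. The remaining definitions are recalled in §2.

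Ishii [Is] showed that every non-singular flow on $M$ is carried by a flow-spine. Ishii, Ishikawa, Koda and Naoe showed that a positive flow-spine supports a contact structure, unique up to isotopy [IIKN1]. They also proved the following converse.

**Theorem 1** ([IIKN2, Theorem 1.1]). *Every contact structure on $M$ is supported by a positive flow-spine.*

Theirs is the only proof I know of. It starts from a supporting open book, stabilized to have connected binding and genus at least two, and factors the monodromy into standard Dehn twists. A branched polyhedron is assembled from six page diagrams per factor and a further model near the binding, and its vertex types are checked on the diagrams. A contact form is then built with the reference 1-form of [IIKN1] and rebuilt near the binding. Finally, Giroux's uniqueness theorem and Gray stability identify its kernel with the given structure.

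Recall that an *open book* on $M$ consists of a nonempty link $L$ and a fibration $\theta\colon M\setminus L\to\mathbb R/\mathbb Z$ that is the angular coordinate in a tubular neighbourhood of $L$. The pages are cooriented by $d\theta$, and $L$ is oriented as their boundary. A *monodromy vector field* is a smooth vector field $X$ on $M$ that is positively tangent to $L$ and satisfies $d\theta(X)>0$ off $L$. Our result is the following.

**Theorem 2.** *The flow of every monodromy vector field of every open book on $M$ is carried by a positive flow-spine.*

Propositions 3.1 and 3.2 of [IIKN2] give this for *some* monodromy vector field, when the binding is connected and the genus is at least two. Because we can prescribe the vector field, we never construct or deform a contact form. Our only external input is the theorem from which [IIKN2] also starts.

**Giroux's existence theorem** ([Gi, Théorème 3]; see [Et, §§3–4] for a detailed proof and this formulation). *Every contact structure on $M$ has a contact form whose Reeb field is a monodromy vector field of some open book.*

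*Proof of Theorem 1.* Apply Theorem 2 to this Reeb field. ∎

To prove Theorem 2 we work with surfaces transverse to the flow instead of polyhedra. We take many pages, give them a zigzag boundary near the binding, and put a meridian disk under each peak of the zigzag. All vertices then arise near the binding, and three $3\times3$ determinants give their type. The monodromy does not enter the sign computation.

The passage from a transverse disk to a spine (Lemma 3) is Ishii's construction [Is]; see also [BP]. Lemma 6 is the standard surgery of arcs, as in [Ha]. Both are proved below. The broad plan of using several pages and meridian disks and merging the pieces is shared with [IIKN2], but no result of [IIKN1] or [IIKN2] is used.

## 2. Flow-spines and positive sections

Let $X$ be a non-singular vector field on $M$, with flow $\varphi_t$.

A simple spine $P\subset M$ is a *flow-spine carrying* $\varphi$ if $M\setminus P$ is an open ball on which the flow is the constant vertical flow, and $P$ has the following local form. In a positive chart $(x,y,t)$ with $X=\partial_t$, it is one of:

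- the graph of a smooth function of $(x,y)$;
- the union of two graphs $H_0\le H_1$, where $\{H_0<H_1\}$ is a half-plane;
- the union of three graphs $H_0\le H_1\le H_2$, where $\{H_0<H_1\}$ and $\{H_1<H_2\}$ are half-planes with transverse boundaries.

The last case is a *vertex*. Call the oriented boundaries of its two half-planes the *lower* and *upper* branch lines, respectively. The vertex is of *$\ell$-type* if, seen from above, the lower line crosses the upper line from left to right (this is the convention of [IIKN2]; compare the proof of Proposition 3.1 there). Equivalently, the directions of the lower line, the upper line and $X$ form a positive basis.

A *section* is a compact embedded surface $S\subset M$ that is transverse to $X$ and whose interior meets every orbit. It may be disconnected and may have corners. By compactness, every sufficiently long orbit segment meets $\operatorname{int}S$. We call the successive intersections of an orbit with $S$ its *hits*. Coorient $S$ by $X$, and let $v_p$ denote a positive tangent vector to $\partial S$ at $p$.

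A *chord* of $S$ is an orbit segment from $p\in\partial S$ to $q=\varphi_t(p)\in\partial S$, with $t>0$, that misses $\operatorname{int}S$. It is *positive* if it meets $\partial S$ only at its ends, neither end is a corner, and
$$\det\bigl(d\varphi_t(v_p),\,v_q,\,X(q)\bigr)>0 .$$
A section is *positive* if all its chords are. These notions do not change when $X$ is multiplied by a positive function.

**Lemma 3 (from a disk to a spine).** *If a smooth disk $D$ is a positive section and has a chord, then $\varphi$ is carried by a positive flow-spine.*

*Proof.* We push a collar of $\partial D$ backwards along the flow onto the sheet below it. By compactness, some closed subdisk of $\operatorname{int}D$ is still a section. Choose a smooth function $f\colon D\to[0,1]$ that equals $1$ on this subdisk, is positive on $\operatorname{int}D$, and vanishes to infinite order on $\partial D$.

On any orbit, let the hits be $p_k$, at increasing times $t_k$, $k\in\mathbb Z$. Define new times by
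$$s_k=f(p_k)\,t_k+\bigl(1-f(p_k)\bigr)\,s_{k-1}. \tag{1}$$
This determines all the $s_k$, because the indices with $f(p_k)=1$ occur with bounded gaps. By induction $s_{k-1}\le s_k\le t_k$, and $s_{k-1}=s_k$ exactly when $p_k\in\partial D$. Let $P$ consist of the points at the times $s_k$, over all orbits.

Parametrize the orbits near a long orbit segment by a small transverse disk $Q$. Each hit $p_k$ of the segment lies on a sheet of $D$, which is the graph of a function $t_k$ over a set $Q_k\subset Q$. This set is all of $Q$ if $p_k\in\operatorname{int}D$, and half of $Q$ otherwise. Extend $t_k$ smoothly over $Q$, and extend $f$ on that sheet by zero. Then (1) defines smooth functions $s_k$ on $Q$. Locally $P$ is the union of their graphs, and $s_{k-1}<s_k$ exactly over the interior of $Q_k$.

Since $D$ is positive, no three consecutive hits lie on $\partial D$, so at most three of these graphs pass through a point. Three do so exactly when two consecutive hits $p_k,p_{k+1}$ are the ends of a chord. The lower and upper branch lines are then the projections of $\partial D$ near $p_k$ and $p_{k+1}$. Thus $P$ has the required local form, with one vertex for each chord, and every vertex is of $\ell$-type.

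Finally, $M\setminus P$ is the disjoint union of the open orbit segments $(s_{k-1},s_k)$, one for each point $p_k\in\operatorname{int}D$. So $(p,t)\mapsto\varphi_t(p)$ identifies $M\setminus P$ with
$$\{(p,t): p\in\operatorname{int}D,\ a(p)<t<b(p)\},$$
where $a(p_k)=s_{k-1}-t_k$ and $b(p_k)=s_k-t_k$ are smooth functions on $D$ that agree on $\partial D$. This is an open ball with the vertical flow. Its boundary sphere maps onto $P$, so $M$ minus a smaller open ball collapses onto $P$. ∎

The next two lemmas change a section without changing its chords.

**Lemma 4 (trimming).** *Let $S$ be a positive section and $K\subset S$ a compact set. Suppose that the previous and next hits of every point of $K$ lie in $(\operatorname{int}S)\setminus K$. Then $K$ has a neighbourhood $V$ in $S$ such that every compact subsurface $S'\subset S$ containing $S\setminus V$ is a positive section with the same chords as $S$.*

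*Proof.* The previous-hit and next-hit maps are continuous at points where their values lie in $\operatorname{int}S$. So the hypothesis also holds with $K$ replaced by a small compact neighbourhood $V$. An orbit that hits $V$ therefore hits $\operatorname{int}S'$ immediately before and after. Hence every orbit meets $\operatorname{int}S'$, and no chord of $S$ or $S'$ meets $V$. Outside $V$ the two surfaces agree. ∎

In particular, we may take $K$ to be the set of corners, since no corner is an end of a chord. So the corners of a positive section can always be smoothed.

The *chord graph* of a positive section has a node for each component and an edge for each chord.

**Lemma 5 (joining).** *Suppose that a positive section $S$ is a disjoint union of disks, and that its chord graph is connected and has an edge. Then $\varphi$ is carried by a positive flow-spine.*

*Proof.* Suppose a chord joins two different disks. Prolong it to the previous and next hits, and take a thin flow box around the resulting segment, with floor and ceiling in $\operatorname{int}S$. In suitable coordinates $(x,y)$ on the floor, the part of $S$ strictly between floor and ceiling consists of two graphs, over $\{y\ge0\}$ and over $\{x\le0\}$. The chord lies over the origin.

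Join these two graphs smoothly by a ramp inside the box, namely a graph over a thin quarter-annulus in the vacant quadrant $\{x\ge0\ge y\}$. Every vertical segment of the box, except the one over the origin, meets the boundary of the new surface at most once. So the chords are unchanged, and two disks have become one.

Repeat until a single disk remains. Then smooth its corners and apply Lemma 3. ∎

## 3. Arc systems

Let $\Sigma$ be a compact, connected, oriented surface with nonempty boundary. An *arc system* is a finite union of disjoint properly embedded arcs that cuts $\Sigma$ into disks. Parallel and boundary-parallel arcs are allowed.

**Lemma 6.** *Any two arc systems $\Gamma,\Delta$ are joined by a sequence of arc systems $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_n=\Delta$, with $n\ge1$, in which consecutive systems are disjoint.*

*Proof.* First pass from $\Gamma$ to a disjoint parallel copy that is transverse to $\Delta$ and shares no endpoint with it. Call this copy $\Gamma$ again, and induct on $|\Gamma\cap\Delta|$. If this number is zero, we are done.

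Otherwise, follow an arc of $\Delta$ that meets $\Gamma$, from one endpoint until it first meets an arc $\gamma$ of $\Gamma$. Call this segment $\sigma$. A thin regular neighbourhood $H$ of $\gamma\cup\sigma$ is a disk whose frontier consists of three arcs. One of them, $\gamma_0$, is parallel to $\gamma$. The other two, $\gamma_1$ and $\gamma_2$, each run along $\sigma$ and part of $\gamma$.

Let $\Gamma'$ consist of $\gamma_1$, $\gamma_2$ and a nearby parallel copy of each arc of $\Gamma\setminus\gamma$. Then $\Gamma'\cap\Gamma=\emptyset$ and $|\Gamma'\cap\Delta|=|\Gamma\cap\Delta|-1$. The union $\Gamma'\cup\gamma_0$ contains a parallel copy of $\Gamma$, so it cuts $\Sigma$ into disks, one of which is $H$. Erasing $\gamma_0$ glues $H$ to a different disk along one arc. Hence $\Gamma'$ is an arc system. ∎

## 4. Proof of Theorem 2

Let $X$ be a monodromy vector field of an open book $(L,\theta)$. We construct a section to which Lemma 5 applies.

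Choose a tubular neighbourhood $\{r\le3\}$ of $L$ with cylindrical coordinates $(r,\theta,z)$, where $z$ runs positively along $L$. These coordinates are positively oriented, because $L$ is oriented as the boundary of a page. Write $X_r,X_\theta,X_z$ for the derivatives of $r,\theta,z$ along $X$. After shrinking the neighbourhood and rescaling $r$, we have $X_z>0$ on it. After multiplying $X$ by a positive function, we have $X_\theta=1$ on $M\setminus\{r<\frac12\}$.

### Step 1. Arcs

Let $M_0=M\setminus\{r<2\}$ and $\Sigma=M_0\cap\{\theta=0\}$. Let $\psi_s$ be the flow of a vector field $Y$ on $M_0$ with $d\theta(Y)=1$ and $Y=\partial_\theta$ near $\partial M_0$. The monodromy $\psi_1|_\Sigma$ is the identity near $\partial\Sigma$. Since $M_0$ is connected, it follows that $\Sigma$ is connected.

By Lemma 6, there are arc systems on $\Sigma$ satisfying
$$\Gamma_i\cap\Gamma_{i+1}=\emptyset\quad(0\le i<n),\qquad \psi_1(\Gamma_n)=\Gamma_0 . \tag{2}$$
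We may assume that $z$ is constant on each arc near each of its ends. By repeating the pair $\Gamma_0,\Gamma_1$ at the start of the sequence, we can make $n$ arbitrarily large while using only a *fixed finite collection* of arc systems. Let $G$ be the union of that collection.

### Step 2. The zigzag tube

Choose a finite set $Z\subset L$ that meets every component of $L$ and contains the $z$-coordinates of the endpoints of all these arcs. Let $h\colon L\to[1,2]$ equal $2$ on $Z$, equal $1$ midway between consecutive points of $Z$, and be affine in between. Take $Z$ so dense that
$$|h'|\,X_z>|X_r|\quad\text{on the shell } T=\{\tfrac12\le r\le3\}. \tag{3}$$
Along orbits in $T$, the function $F=r-h(z)$ then strictly decreases where $h'>0$ and strictly increases where $h'<0$.

Put $U=\{r<h(z)\}$ and $W=M\setminus U$. The boundary $\partial W$ is a union of closed conical annuli. Call those with $h'>0$ *entrances* and those with $h'<0$ *exits*: the flow enters $U$ through the former and leaves through the latter. For $c\in Z$, let $B_c=\{z=c,\ r\le2\}$, and call the circle $\partial B_c$ a *ridge*.

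We need two facts.

**(A)** *From a point of an entrance, the forward orbit stays in $U$ until it reaches some $B_c$. The same holds for the backward orbit from a point of an exit.*

This follows from the monotonicity of $F$ and from $X_z>0$. For a point on a ridge, $B_c$ is reached at time zero.

**(B)** *Let $E$ be the union of the ridges and the sets $\psi_s(G)$, $0\le s\le1$. There is $\tau>0$ such that $\varphi_t(E)\subset\operatorname{int}W$ for $0<|t|\le\tau$.*

Indeed, near the ridges $E$ lies in $\{z\in Z,\ r\ge2\}$. At such a point $F\ge0$, and $F$ strictly increases, for a uniform time, as we move along the orbit in either direction. The rest of $E$ lies in a compact subset of $\operatorname{int}W$. This proves (B).

Shrink $\tau$ so that any orbit segment of duration at most $\tau$ that meets $\{1\le r\le2\}$ stays in $T$, and changes $z$ by less than half the smallest gap of $Z$.

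### Step 3. Pages and meridian disks

Nothing in Step 2 depends on $n$. Take $n$ in (2) large, and put $\delta=1/n$. We require $2\delta\le\tau$. Steps 4 and 5 each impose one more lower bound on $n$, depending only on the data already fixed.

Given $n$, fact (B) and compactness provide $\varepsilon\in(0,1)$ such that the annuli $A_c=\{z=c,\ 2-\varepsilon\le r\le2\}$ satisfy
$$\varphi_t(A_c)\subset\operatorname{int}W\quad\text{for }\ \delta/2\le|t|\le2\delta . \tag{4}$$
Define
$$\Sigma_i=W\cap\{\theta=i\delta\}\quad(i\in\mathbb Z/n),\qquad D_c=\{z=c,\ r\le2-\varepsilon\}\quad(c\in Z).$$
These surfaces are pairwise disjoint and transverse to $X$. Let $S$ be their union. Near the binding, a half-plane $\theta=i\delta$ looks as follows.

```
  r
  ^               page        :  <- an arc (Step 5)
  |                           :
2 +       .         .         .
  |      / \       / \       / \        /  entrance
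  |     / | \     / | \     / | \       \  exit
  |    /  |  \   /  |  \   /  |  \
  |   /   |   \ /   |   \ /   |   \
1 +  '    |    '    |    '    |    '
  |       |         | D_c     |
0 +-------+---------+---------+------> z
                    c
```

Since $X_\theta=1$ on $W$, an orbit that spends time $\delta$ in $\operatorname{int}W$ meets the interior of some $\Sigma_i$. In particular, by (4), every orbit that meets $B_c=D_c\cup A_c$ meets $\operatorname{int}S$. An orbit that misses all the $B_c$ misses $\partial W$, by (A). It cannot lie in $U$, where $z$ increases at a definite rate. So it lies in $\operatorname{int}W$ and again meets $\operatorname{int}S$. Thus $S$ is a section.

### Step 4. The section is positive

We first list its chords.

*Chords that meet some $B_c$.* Such a chord contains a point $a\in A_c$, say at time $0$. By (4), during each of the intervals $[-2\delta,-\delta/2]$ and $[\delta/2,2\delta]$ the orbit meets $\operatorname{int}S$ and misses $\partial S$. So the chord lies within $|t|<\delta/2$. In this interval the orbit crosses the levels $\theta=i\delta$ at most once, and it crosses $\{z\in Z\}$ only at $a$. Hence the chord meets $\partial S$ only at its two ends. One end is $a\in\partial D_c$, and the other lies on some $\partial\Sigma_i$. By the choice of $\tau$, that other end is not a corner. It lies on an entrance if it precedes $a$, and on an exit if it follows $a$.

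*Chords that miss all the $B_c$.* Both ends of such a chord lie on $\partial W$. A point of the chord on an entrance must be its final point, since otherwise by (A) the chord would continue through $U$ to some $B_c$. Likewise, a point of the chord on an exit must be its initial point. So the chord starts on an exit, runs through $\operatorname{int}W$, and ends on an entrance. It therefore ends on the next page, after time $\delta$. Neither end is a corner, since a corner lies on both an entrance and an exit.

Thus every chord lies in $T$, has duration at most $\delta$, and is of one of the three kinds in the table below.

Near the binding, $\Sigma_i$ is the region $\{r\ge h(z)\}$ oriented by $dz\wedge dr$. The disk $D_c$ is oriented by $dr\wedge d\theta$. So, in the coordinates $(r,\theta,z)$, the positive tangent to $\partial\Sigma_i$ is $(h',0,1)$ and the positive tangent to $\partial D_c$ is $(0,1,0)$. With $X=(X_r,1,X_z)$, a chord from $p$ to $q$ gives:

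| $p$ lies on | $q$ lies on | $v_p$ | $v_q$ | $\det(v_p,v_q,X)$ |
|---|---|---|---|---|
| an entrance | $\partial D_c$ | $(h'(p),0,1)$ | $(0,1,0)$ | $h'(p)X_z-X_r$ |
| $\partial D_c$ | an exit | $(0,1,0)$ | $(h'(q),0,1)$ | $X_r-h'(q)X_z$ |
| an exit | an entrance | $(h'(p),0,1)$ | $(h'(q),0,1)$ | $h'(q)-h'(p)$ |

In the first two rows, evaluate $X$ at the end that lies on $\partial W$. Recall that $h'>0$ on entrances and $h'<0$ on exits. By (3) and compactness, all three determinants exceed a positive constant independent of $n$ and $\varepsilon$.

In these coordinates $d\varphi_t=I+O(\delta)$ and $X(q)=X(p)+O(\delta)$, uniformly over all chords. So for large $n$ every chord is positive.

### Step 5. Cutting the pages into disks

Let $C_i=\psi_{i\delta}(\Gamma_i)\subset\Sigma_i$. By (2), $C_n=C_0$. The surface $\Sigma_i$ is $\psi_{i\delta}(\Sigma)$ with a triangle attached between each pair of consecutive ridges, and the arcs of $C_i$ end on ridges. So $C_i$ cuts $\Sigma_i$ into disks.

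Only finitely many pairs $(\Gamma_i,\Gamma_{i+1})$ occur. Hence the distance between $\psi_s(\Gamma_i)$ and $\psi_s(\Gamma_{i+1})$ has a positive lower bound independent of $n$, $i$ and $s\in[0,1]$. Both $\varphi_\delta$ and $\psi_\delta$ move points by $O(\delta)$. So for large $n$,
$$\varphi_\delta(C_i)\cap C_{i+1}=\emptyset\quad\text{for all } i. \tag{5}$$

By (B), the next and previous hits of a point $p\in C_i$ are $\varphi_{\pm\delta}(p)\in\operatorname{int}\Sigma_{i\pm1}$. By (5), they do not lie on $C_{i\pm1}$. Thus Lemma 4 applies to $K=\bigcup_i C_i$. Removing a thin open regular neighbourhood of $K$ from $S$ gives a positive section $S'$ that is a disjoint union of disks and has the same chords as $S$.

### Step 6. The chord graph is connected

Fix $c\in Z$ and flow $\partial D_c$ backwards. By (4) and the monotonicity of $F$, it reaches the adjacent entrance transversally, within time $\delta/2$. There it traces a loop along which $\theta$ winds once, so this loop meets every $\Sigma_i$. Flowing forwards to the adjacent exit gives the same conclusion. Hence, for every $i$, each of the two edges of $\partial\Sigma_i$ that meet on the ridge $\partial B_c$ is joined to $D_c$ by a chord.

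It follows that the pieces of $\Sigma_i$ on the two sides of an arc of $C_i$ are both joined to the disk $D_c$ at an end of that arc. Since $\Sigma_i$ is connected, all its pieces lie in one component of the chord graph of $S'$. This component contains every $D_c$, so it is the same for all $i$.

The chord graph of $S'$ is therefore connected and has an edge. Lemma 5 completes the proof of Theorem 2. ∎
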